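# Exact information rates and optimal topologies in active networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baptista, de Carvalho and Hussein proposed a bound for the mutual information rate (MIR) between two elements of an active network, and searched for optimal topologies by numerically maximizing two functions of the Laplacian eigenvalues. We solve these two optimization problems and replace the bound by an identity. For every size $N\ge 8$, the unique optimal non-self-excitable network consists of two cliques joined by one link. Its cost function grows as $N^2/8$, whereas that of the previously proposed topology grows as $N$. Forbidding degenerate eigenvalues lowers the optimum by only $N+o(N)$. For large $N$, the unique optimal non-degenerate self-excitable network is a hub joined to two chains of coprime lengths. For perturbations of the synchronous state, under a non-resonance condition, the MIR equals the sum of the positive conditional exponents of the modes that the two elements share.

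## I. Author Summary

A numerical search can find a good network, but it cannot show that no better one exists. We identify the best networks for two established design criteria and prove their optimality. One of them differs sharply from the network found by simulated evolution. We also determine which oscillation modes carry information between two given elements.

## II. Blurb

The topologies that optimize information transmission in active networks can be written down explicitly.

## III. Introduction

How should $N$ dynamical elements be wired so that they exchange much information over a wide range of coupling strengths?

Ref. [1] approached this question in two steps. It first argued that the MIR of a channel is at most $|\lambda^1-\lambda^i|$, where $\lambda^i$ is the sum of the positive conditional exponents of the $i$th mode. It then proposed to maximize one of the cost functions

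$$\mathcal B_1=\frac{\gamma_N-\gamma_{N-1}}{\gamma_{N-1}},\qquad \mathcal B_2=\frac{\gamma_3-\gamma_2}{\gamma_2},$$

where $0=\gamma_1<\gamma_2\le\dots\le\gamma_N$ are the Laplacian eigenvalues. The first defines the optimal *self-excitable* networks and the second the optimal *non-self-excitable* ones. A Monte Carlo search excluding degenerate eigenvalues produced a perturbed star for $\mathcal B_1$, and an almost complete graph with one pendant node for $\mathcal B_2$.

The design problem was revisited in Ref. [2]. Refs. [3,4] expressed the bound through the two largest Lyapunov exponents, and Ref. [5] evolved neural networks numerically to maximize their information flow capacity. In graph theory, work on Laplacian eigenratios has concentrated on $\gamma_N/\gamma_2$ [6]. To our knowledge, the maximizers of $\mathcal B_2$, and of $\mathcal B_1$ without degeneracies, have not been determined.

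Several earlier ideas enter our arguments. The decomposition into modes is that of Ref. [7]. Ref. [8] showed that a large gap above $\gamma_2$ makes its eigenvector close to a step function. Lemma 1 uses this principle, but needs sharp constants that Ref. [8] does not provide. That observing an unstable system involves an information rate set by its positive exponents is well known in control theory [9]. Our shared modes are a mode-by-mode version of the parallel vertices of Ref. [10]. Reconstructing a state from one signal, and observing a chain from its end, are also classical ideas [11].

The results are stated in Secs. V–VII and proved in the Methods. All numbers obtained here are evaluations of explicit formulas.

## IV. Results

A *network* is a connected, undirected, unweighted graph with $N$ nodes and positive semidefinite Laplacian $\mathcal G$. It is *non-degenerate* if all eigenvalues of $\mathcal G$ are simple. Its elements $x_i\in\mathbb R^d$ obey

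$$\dot x_i=F(x_i)-\sigma\sum_j\mathcal G_{ij}H(x_j),\qquad\sigma>0.$$

Let $\eta(t)$ be a synchronous solution, typical for a compactly supported ergodic measure. We denote by $\Lambda(\kappa)$ the sum of the positive Lyapunov exponents of

$$\dot\xi=[DF(\eta)-\kappa\,DH(\eta)]\,\xi. \tag{1}$$

Thus $\lambda^i=\Lambda(\sigma\gamma_i)$.

## V. The MIR in an active network

Let a standard Gaussian perturbation $\delta x(0)$ evolve under the variational equation along $\eta$. Two observers record $\delta x_k(t)$ and $\delta x_l(t)$, $k\ne l$, at times $t=0,1,\dots,T$, with independent standard Gaussian measurement errors. The MIR, $I_{kl}$, is the limit of the mutual information between the two records divided by $T$.

Let $P_\gamma$ be the orthogonal projector onto the eigenspace of $\gamma$, and let $e_k$ be the $k$th coordinate vector. We call $\gamma$ *shared* by $k$ and $l$ if $P_\gamma e_k$ and $P_\gamma e_l$ are nonzero and parallel. The set of shared eigenvalues is $\Gamma_{kl}$. It always contains $0$. A simple eigenvalue is shared exactly when its eigenvector vanishes at neither node.

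The coupling $\sigma$ is *non-resonant* if no positive exponent of Eq. (1) occurs at $\kappa=\sigma\gamma$ for two different eigenvalues $\gamma$. When $DH$ is the identity, this excludes only finitely many $\sigma$.

**Theorem 1.** *For every network and every non-resonant coupling,*

$$I_{kl}=\sum_{\gamma\in\Gamma_{kl}}\Lambda(\sigma\gamma). \tag{2}$$

In an all-to-all network with $N\ge3$, only $\gamma=0$ is shared, so $I_{kl}=\lambda^1$. The ends of a chain share every mode, so $I_{kl}=\sum_i\lambda^i$. Since each distinct eigenvalue contributes at most once, Eq. (2) gives a quantitative reason to avoid degeneracies.

## VI. The MIR in coupled maps and Hindmarsh–Rose neurons

Exact rates can also be obtained away from the synchronous state. For a set $U$ of nodes, let $\mathcal H_U$ be the Kolmogorov–Sinai entropy of the process formed by their signals, and put

$$\bar I_{kl}=\mathcal H_{\{k\}}+\mathcal H_{\{l\}}-\mathcal H_{\{k,l\}}.$$

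For maps, this is the limit of Shannon's MIR between symbolic encodings as the partitions are refined. It never exceeds the entropy $H_{KS}$ of the whole network.

**Theorem 2.** *(a) For $x_{n+1}=(2+\sigma\mathcal G)x_n \bmod 1$, with $\sigma$ a positive integer and with Lebesgue measure,*

$$\bar I_{kl}=\sum_{\gamma\in\Gamma_{kl}}\log(2+\sigma\gamma).$$

*(b) For a chain of electrically coupled Hindmarsh–Rose neurons, with any $\sigma>0$ and any compactly supported invariant measure, the membrane potentials of the two ends have $\bar I_{1N}=H_{KS}$.*

For $N=2$ and $\sigma=1$, the map in (a) belongs to the self-excitable family of Ref. [1]. It has $\bar I_{12}=\log8$, whereas $|\lambda^1-\lambda^2|=\log2$. The proposed bound therefore fails for Shannon's MIR at fine resolution, because the time series of one node can reveal more than one expanding direction. We make no claim about the single-snapshot estimator of Ref. [3], which is a different quantity.

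## VII. Optimal topologies for information transmission

### A. Non-self-excitable networks

Write $\rho=\gamma_3/\gamma_2=\mathcal B_2+1$, $m=\lfloor N/2\rfloor$ and $m'=N-m$. The *dumbbell* $D_N$ consists of cliques of sizes $m$ and $m'$ joined by one link. Its ratio is denoted by $\rho_*$. The network $D_N'$ is obtained by deleting from each clique the links of a spanning chain that starts at the joining link.

**Theorem 3.** *Let $N\ge8$.*

*(a) $D_N$ is the unique network that maximizes $\mathcal B_2$. One has $\rho_*=N^2/8+O(N)$ and, for even $N$,*

$$\rho_*=\frac N{16}\Big(N+4+\sqrt{(N+4)^2-32}\Big). \tag{3}$$

*(b) $D_N'$ is non-degenerate and has $\rho>(1-4/m)\rho_*$.*

*(c) The maximum of $\rho$ over non-degenerate networks is $\rho_*-N+o(N)$, and $D_N'$ attains it to this accuracy.*

### B. Self-excitable networks

If degeneracies are allowed, the star maximizes $\mathcal B_1$. Indeed, it has $\gamma_N/\gamma_{N-1}=N$, while any other network with $N\ge4$ contains two disjoint links and so has $\gamma_{N-1}\ge2$. The substantial problem is the non-degenerate one.

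Let $q$ be the least integer with $q\ge(N-1)/2$ and $\gcd(q,N-1)=1$. Let $W_N$ consist of a hub linked to every node of two disjoint chains, with $q$ and $N-1-q$ nodes.

**Theorem 4.** *For $N\ge6$, $W_N$ is non-degenerate and has*

$$\mathcal B_1=\frac{N}{3+2\cos(\pi/q)}-1. \tag{4}$$

*It is the unique maximizer of $\mathcal B_1$ among non-degenerate networks having a node linked to all others. For all sufficiently large $N$, it is the unique maximizer among all non-degenerate networks.*

For $N=32$, the largest size optimized in Ref. [1], the comparison is as follows.

| Cost function | Ref. [1] | This work |
|---|---|---|
| $\mathcal B_2$, degeneracies allowed | – | $142.11$ (global maximum) |
| $\mathcal B_2$, non-degenerate | $26.16$ | more than $106$ |
| $\mathcal B_1$, non-degenerate | $5.435$ | $5.450$ |

The value $\gamma_{31}=4.97272$ reported there agrees with $3+2\cos(\pi/19)$. This suggests that the search found the right structure for $\mathcal B_1$, with chains of 19 and 12 nodes instead of 16 and 15.

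### C. Optimizing the MIR itself

Equation (2) also lets us optimize the MIR directly over the whole coupling range. Suppose that $C=\int_0^\infty\Lambda(\kappa)\,d\kappa$ is finite and positive, and that almost every $\sigma$ is non-resonant for every network of size $N$. Both conditions hold for chaotic elements when $DH$ is the identity.

**Corollary.** *Every pair of nodes in every network satisfies*

$$\int_0^\infty(I_{kl}-\lambda^1)\,d\sigma=C\sum_{\gamma\in\Gamma_{kl}\setminus\{0\}}\frac1\gamma\le C\,\frac{N^2-1}{6}.$$

*Equality holds for the ends of a chain, and in no other topology.*

## VIII. Discussions

The optimal non-self-excitable network is modular. It consists of two balanced communities joined by a bottleneck, and it outperforms an almost complete graph with a pendant node by a factor of order $N$. For self-excitable networks, the perturbed star of Ref. [1] is confirmed and its exact form is identified.

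The results have limits. Theorem 1 concerns the variational equation and Theorem 2 concerns fine resolution, so neither gives the MIR of a coarsely measured, desynchronized neural network. We have not computed the size threshold in Theorem 4. For $N=32$, the optimality of $W_N$ is therefore proved only among networks with a full hub. Small sizes can behave differently: Ref. [1] reports $\mathcal B_1=1.033$ for $N=8$, where Eq. (4) gives $0.812$.

## IX. Methods

We use the min–max principle, Cauchy interlacing and the following standard facts [12]. Here graphs may be disconnected.

- **(F1)** Adding a link moves each $\gamma_i$ into $[\gamma_i,\gamma_{i+1}]$, with $\gamma_{N+1}=\infty$. Also $\gamma_N\le\min(N,2\Delta)$, where $\Delta$ is the largest degree.
- **(F2)** The complement of an $n$-node graph has eigenvalues $0$ and $n-\gamma_i$, $i\ge2$, with the same eigenvectors. Adding a node linked to all others gives eigenvalues $0$, $n+1$ and $1+\gamma_i$, $i\ge2$.
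- **(F3)** An $n$-node chain has eigenvalues $2-2\cos(\pi j/n)$, $0\le j<n$, and no eigenvector vanishes at an end. A ring has a repeated nonzero eigenvalue. A star with $j$ leaves has largest eigenvalue $j+1$.
- **(F4)** If $r$ identical, mutually unlinked subgraphs are attached in the same way to the rest of a graph, some eigenvalue has multiplicity at least $r-1$. To see this, copy an eigenvector of their common diagonal block onto each of them, with coefficients summing to zero.

## X. Calculating the MIR

### A. Proof of Theorem 1

For $U\subseteq\{k,l\}$, let $O$ map $\delta x(0)$ to the noiseless record of $U$. The mutual information between $\delta x(0)$ and the noisy record is

$$J_U=\tfrac12\log\det(1+O^{\mathsf T}O).$$

The two records are independent given $\delta x(0)$, so their mutual information is $J_{\{k\}}+J_{\{l\}}-J_{\{k,l\}}$.

Put $V_\gamma=\operatorname{span}\{P_\gamma e_j:j\in U\}$ and $r_U(\gamma)=\dim V_\gamma$. The number $r_{\{k\}}+r_{\{l\}}-r_{\{k,l\}}$ is $1$ for shared $\gamma$ and $0$ otherwise. It therefore suffices to prove

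$$\lim_{T\to\infty}J_U/T=\sum_\gamma r_U(\gamma)\Lambda(\sigma\gamma). \tag{5}$$

The solution operator is $\sum_\gamma P_\gamma\otimes\Phi_\gamma(t)$, where $\Phi_\gamma$ solves Eq. (1) with $\kappa=\sigma\gamma$. Hence $O$ vanishes on the orthogonal complement of $\bigoplus_\gamma V_\gamma\otimes\mathbb R^d$.

By Oseledets' theorem [13], $\mathbb R^d=\bigoplus_\chi E_{\gamma,\chi}$, with $\|\Phi_\gamma(t)v\|=e^{\chi t+o(t)}$ uniformly over unit vectors $v\in E_{\gamma,\chi}$. Restriction to the coordinates in $U$ is injective on $V_\gamma$. Thus the observation $O_t$ at time $t$, restricted to the block $V_\gamma\otimes E_{\gamma,\chi}$, has all singular values equal to $e^{\chi t+o(t)}$.

Passing to a fixed basis adapted to these blocks changes $J_U$ by $O(1)$. Hadamard's inequality for $1+O^{\mathsf T}O$ then gives the upper bound in Eq. (5).

For the lower bound, let $Z_1,\dots,Z_p$ be the nonzero blocks with positive exponents, and let $n_i=\dim Z_i$. By non-resonance, we can order them so that $\chi_1>\dots>\chi_p$. Fix $0<\varepsilon<1/(p+1)$ and put $t_i=\lfloor(1-i\varepsilon)T\rfloor$. Let the rows of $Q_i$ be an orthonormal basis of $O_{t_i}Z_i$.

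The square matrix $M$ with blocks $M_{ij}=Q_iO_{t_i}|_{Z_j}$ is a compression of $O$, so $J_U\ge\log|\det M|-O(1)$. The entries of $M_{ij}$ have modulus at most $e^{\chi_jt_i+o(T)}$. In the expansion of $\det M$, the permutations that preserve the blocks contribute $\prod_i\det M_{ii}$, whose modulus is

$$\exp\Big(\sum_i n_i\chi_it_i+o(T)\Big).$$

By the strict rearrangement inequality, every other term is exponentially smaller. Letting $T\to\infty$ and then $\varepsilon\to0$ proves Eq. (5). ∎

### B. Proof of Theorem 2

(a) Let $M=2+\sigma\mathcal G$. The vectors $M^ne_j$, with $j\in U$ and $n\ge0$, generate an $M$-invariant lattice whose real span is $\bigoplus_\gamma V_\gamma$. The signals of $U$ generate the same $\sigma$-algebra as the characters $e^{2\pi i\langle w,x\rangle}$ with $w$ in this lattice. Their process is therefore isomorphic to a toral endomorphism whose eigenvalues are $2+\sigma\gamma$, with multiplicities $r_U(\gamma)$.

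The entropy of a toral endomorphism is the sum of $\log|\mu|$ over its eigenvalues with $|\mu|>1$ [14]. Hence $\mathcal H_U=\sum_\gamma r_U(\gamma)\log(2+\sigma\gamma)$, and we conclude as before.

(b) The equations, with $r>0$, are

$$\dot x_i=y_i+3x_i^2-x_i^3-z_i+I_i-\sigma\sum_j\mathcal G_{ij}x_j,$$
$$\dot y_i=1-5x_i^2-y_i,\qquad \dot z_i=-rz_i+4r(x_i+1.6).$$

On a trajectory bounded for all times, the last two equations determine $y_i$ and $z_i$ from the past of $x_i$. The first equation then determines $x_2$ from $x_1$, and successively $x_{i+1}$ from $x_i$ and $x_{i-1}$. The signal of either end thus determines the whole state, and all three entropies in $\bar I_{1N}$ equal $H_{KS}$. ∎

### C. Proof of the Corollary

Integrating Eq. (2) gives the identity. The quantity $N\sum_{i\ge2}1/\gamma_i$ is the sum of the effective resistances over all pairs of nodes. It is at most the sum of their distances. That sum is at most $(N^3-N)/6$, with equality only for the chain [15]. In a chain, resistances equal distances, and the ends share all modes by (F3). ∎

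## XI. An inequality for the spectral gap

Let $f$ be an eigenvector of $\gamma_2$. Split the nodes into the sides $A=\{f>0\}$ and $B=\{f\le0\}$, of sizes $a$ and $b$. Let $c$ be the number of *cut links* between them, and put $s=ab/N$.

**Lemma 1.** *In every network with $N\ge3$:*

*(i) $\rho\le\gamma_3s/c+\sqrt{a^2+b^2}$.*

*(ii) If $c=1$ and $\rho\ge4N/3$, then $\rho\le\gamma_3s+N/2$.*

*(iii) If $\min(a,b)=1$, then $\gamma_2\ge1$.*

*Proof.* Write $f=f_+-f_-$ for the positive and negative parts. Let $h=p_+f_++p_-f_-\ge0$ be the orthogonal projection of the all-ones vector $\mathbf 1$ onto $\operatorname{span}(f_+,f_-)$. Define

$$\delta=\mathbf 1-h,\quad \epsilon=\|\delta\|^2,\quad a'=\sum_Ah,\quad b'=\sum_Bh,\quad N'=a'+b'.$$

The projection property gives $0<a'\le a$, $0<b'\le b$, $\delta\perp f$, $\delta\perp h$ and $\epsilon=\sum\delta=N-N'$. Since $\sum f_+=\sum f_-$, we also have $p_+/p_-=a'/b'$. The eigenvalue equation for $f$ now yields, for $u\in A$,

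$$(\mathcal Gh)_u=\gamma_2h_u-\frac{N'}{b'}\sum_{v\in B,\ v\sim u}h_v,$$

and the symmetric formula holds on $B$. Summing over all nodes gives

$$\gamma_2=\sum_{uv}\Big(\frac{h_u}{a'}+\frac{h_v}{b'}\Big), \tag{6}$$

where the sum runs over the cut links, with $u\in A$ and $v\in B$.

The vector $\delta-(\epsilon/N)\mathbf 1$ is orthogonal to $\mathbf 1$ and $f$, and its squared norm is $\epsilon N'/N$. Therefore $\gamma_3\epsilon N'/N\le\delta^{\mathsf T}\mathcal G\delta=-\delta^{\mathsf T}\mathcal Gh$, that is,

$$\frac{\gamma_3\epsilon}{N}\le\sum_{uv}\Big(\frac{h_u}{a'}\delta_v+\frac{h_v}{b'}\delta_u\Big). \tag{7}$$

The weights in Eq. (7) are nonnegative and sum to $\gamma_2$ by Eq. (6). Hence

$$\rho\epsilon/N\le\max\{\delta_w:w\text{ is an end of a cut link}\}\le\sqrt\epsilon, \tag{8}$$

and so $\sqrt\epsilon\le N/\rho$.

(i) By Cauchy–Schwarz, each term of Eq. (6) is at least

$$\frac{1-\delta_u}{a}+\frac{1-\delta_v}{b}\ge\frac1s-\sqrt\epsilon\,\sqrt{a^{-2}+b^{-2}}\ge\frac1s\Big(1-\frac{\sqrt{a^2+b^2}}{\rho}\Big).$$

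Summing over the $c$ cut links and multiplying by $\rho s/c$ gives (i).

(ii) Let $uv$ be the cut link. Put

$$x=\delta_u,\quad y=\delta_v,\quad \phi=\frac1{a'}+\frac1{b'},\quad X=\frac1\phi\Big(\frac x{a'}+\frac y{b'}\Big),$$

and $\Sigma=x+y$, $\Omega=(x-y)^2$. Equations (6) and (7) become

$$\gamma_2=\phi(1-X),\qquad\gamma_3\epsilon/N\le\phi(\Sigma-xy-X). \tag{9}$$

By Eq. (8), $x^2+y^2\le\frac34\max(x,y)$. Up to exchanging its coordinates, $(x,y)$ thus lies in the disc of radius $3/8$ centered at $(3/8,0)$. This implies $\Sigma\le\frac38(1+\sqrt2)<0.91$ and $\Sigma^2+\Omega\le9/8$. Consequently

$$4\Sigma+\Omega\le4\Sigma-\Sigma^2+9/8<4.$$

The quadratic $2X^2-(2\Sigma+\Omega)X+x^2+y^2$ has discriminant $\Omega(4\Sigma+\Omega-4)\le0$, so it is nonnegative. Equivalently,

$$2X(\Sigma-xy-X)\le(x^2+y^2)(1-X).$$

If $X>0$, then $\epsilon>0$, and Eq. (9) gives $2X\gamma_3\epsilon/N\le\gamma_2\epsilon$. So $X\le N/(2\rho)$ in every case. Since $\phi\ge1/s$, we obtain $\gamma_2s\ge1-N/(2\rho)$, which is (ii).

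(iii) On a side with one node, $h=1$ and the corresponding $a'$ or $b'$ equals $1$. Equation (6) then gives $\gamma_2\ge c\ge1$. ∎

## XII. The optimal non-self-excitable network

### A. The spectrum of the dumbbell

Put $s_*=mm'/N\ge m/2$ and $R=ms_*+m-1$. By (F1), $D_N$ has $\gamma_3=m$. The joining link is a rank-one perturbation of two cliques, so $\gamma_2$ is the root in $(0,m)$ of

$$\frac1{s_*x}=1+\frac{1-1/m}{m-x}+\frac{1-1/m'}{m'-x}. \tag{10}$$

For $m=m'$, this reduces to $x^2-(m+2)x+2=0$, which gives Eq. (3). In general it gives $\rho_*=ms_*+O(N)$. Evaluating the right-hand side at $x=0$ also gives

$$\rho_*>ms_*+m-ms_*(m^{-2}+m'^{-2})\ge R.$$

For $N=8$, $\rho_*>11.29$. For $N=9$, substituting $x=0.3272$ in Eq. (10) shows that $\gamma_2<0.3272$, so $\rho_*>12.22$. These values, and $R$ for $N\ge10$, show that $\rho_*>4N/3$ for all $N\ge8$.

### B. Proof of Theorem 3(a)

Suppose that a network other than $D_N$ has $\rho\ge\rho_*$. Apply Lemma 1 and name the sides so that $a\le b$. Then $a\le m$, $s\le s_*$ and $\sqrt{a^2+b^2}\le N-s$.

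We need one test-space bound. Suppose that $z\ne0$ sums to zero on each side and takes equal values at the two ends of each cut link. Then $z$ is orthogonal to $\mathbf 1_A$ and $\mathbf 1_B$, both in the usual product and in the form defined by $\mathcal G$. Hence

$$\gamma_3\le\max\{c/s,\ z^{\mathsf T}\mathcal Gz/\|z\|^2\}. \tag{11}$$

If $c\le a-2$, two nodes $w,w'\in A$ meet no cut link, and $c/s<2$. Taking $z=e_w-e_{w'}$ then gives $\gamma_3\le a$.

*Case 1: $a=1$.* Lemma 1(iii) gives $\rho\le N<\rho_*$.

*Case 2: $a\ge2$ and $c\ge a-1$.* The vectors constant on $B$ form a space of dimension $a+1\ge3$. On this space, the links inside $A$ contribute at most $a\|z\|^2$ to $z^{\mathsf T}\mathcal Gz$. Each cut link contributes at most $(1+1/b)\|z\|^2$. Thus $\gamma_3\le a+c(1+1/b)$, and Lemma 1(i) gives

$$\rho\le\sqrt{a^2+b^2}+\frac{as}{a-1}+s+\frac aN<N+s_*+2. \tag{12}$$

The last step uses $s/(a-1)\le2b/N$. For $m\ge5$, the final expression is at most $R$, because $(m-1)s_*\ge m(m-1)/2\ge m+4$. For the two remaining sizes, the middle expression in Eq. (12) is below the following values, all smaller than $\rho_*$.

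| | $a=2$ | $a=3$ | $a=4$ |
|---|---|---|---|
| $N=8$ | 11.08 | 10.90 | 10.83 |
| $N=9$ | 12.17 | 12.05 | 12.04 |

*Case 3: $2\le c\le a-2$.* Here $\gamma_3\le m$, and Lemma 1(i) gives $\rho\le N+(m/2-1)s_*$. This is at most $R$, because $(m/2+1)s_*\ge m(m+2)/4\ge m+2$.

*Case 4: $c=1$ and $a\ge3$.* We claim that $\gamma_3\le m-3/5$. This is clear if $a\le m-1$. Otherwise the sides have sizes $m$ and $m'$, and some link $ww'$ is missing within a side.

If neither $w$ nor $w'$ meets the cut link, then $z=e_w-e_{w'}$ in Eq. (11) gives $\gamma_3\le m'-2\le m-1$.

If $w$ meets the cut link, extend this $z$ to the other side, of size $n$. Give it the value $1$ at the end of the cut link and $-1/(n-1)$ at the other nodes of that side. With $\nu=n/(n-1)\le4/3$, its Rayleigh quotient is at most

$$\frac{2(N-n-2)+n\nu}{2+\nu}.$$

For $n=m$, this is at most $m-2/(2+\nu)$. For $n=m+1$, it equals $m-(4-\nu)/(2+\nu)$. Both are at most $m-3/5$, which proves the claim.

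Lemma 1(ii) now gives $\rho\le(m-3/5)s_*+N/2$. This is at most $R$ for even $N$, since $s_*\ge2$, and for odd $N\ge11$, since $s_*\ge5/2$. For $N=9$, it is below $12.06$.

Every case contradicts $\rho\ge\rho_*$. ∎

### C. Proof of Theorem 3(b)

Let $\mathcal G_0$ be the Laplacian of $D_N'$ without its joining link $uv$. By (F2) and (F3), a side with $n\ge4$ nodes has the simple eigenvalues $0$ and

$$n-2+2\cos(\pi j/n)>n-4,\qquad 1\le j<n.$$

None of its eigenvectors vanishes at the end of the joining link. So every eigenspace of $\mathcal G_0$ has dimension at most two, and $e=e_u-e_v$ has a nonzero projection on each.

Suppose that $\mathcal G_0$ has $r$ distinct eigenvalues. In $\mathcal G_0+ee^{\mathsf T}$, each of the $N-r$ double eigenvalues survives once. The other eigenvalues are the $r$ roots of $1+e^{\mathsf T}(\mathcal G_0-x)^{-1}e=0$, which strictly interlace the poles. The spectrum is therefore simple.

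Finally, (F1) gives $\gamma_3(D_N')>m-4$ and $\gamma_2(D_N')\le\gamma_2(D_N)$. ∎

### D. Proof of Theorem 3(c)

Part (b) gives the lower bound $\rho_*-N-O(1)$. Take a non-degenerate network that reaches it. Cases 1–3 give $\rho\le\rho_*/2+O(N)$, so for large $N$ the network falls under Case 4. Thus $\rho\le\gamma_3s_*+N/2$ and $m-O(1)\le\gamma_3\le a$.

Let $Y$ be the complement of the graph induced on $A$. Deleting the cut link and taking the complement each raise multiplicities by at most one. So the eigenvalues of $Y$ have multiplicity at most three. By (F1) and (F2),

$$\gamma_3\le a-\gamma_{a-1}(Y).$$

We claim that $\gamma_{a-1}(Y)\ge4-o(1)$. This holds by (F1) and (F3) if $Y$ contains two disjoint three-leaf stars. Otherwise, deleting at most four nodes from $Y$ leaves only chains and rings. By (F4), each shape of component, together with its attachments to the deleted nodes, occurs at most four times. The size of the largest component therefore tends to infinity. It contains a chain whose second largest eigenvalue tends to $4$, which proves the claim.

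Hence $\rho\le(m-4+o(1))s_*+N/2\le\rho_*-N+o(N)$. ∎

## XIII. The optimal self-excitable network

We prove Theorem 4. By (F2) and (F3), chains of coprime lengths make $W_N$ non-degenerate, and Eq. (4) follows.

### A. Networks with a full hub

Consider a non-degenerate network with a full hub and with $\mathcal B_1$ at least as large as in Eq. (4). Let $Y$ be the graph left after deleting the hub. By (F2), its largest eigenvalue is at most $2+2\cos(\pi/q)<4$, so all its degrees are at most two.

Non-degeneracy excludes rings. It also excludes three or more components, which would make the eigenvalue $1$ repeated. So $Y$ consists of at most two chains, each with at most $q<N-1$ nodes. There are thus exactly two, and non-degeneracy forces their lengths to be coprime. By the minimality of $q$, the network is $W_N$.

### B. Excluding all other networks

Let $N$ be large, and suppose that a non-degenerate network without a full hub has $\gamma_N/\gamma_{N-1}>N/5$. We derive a contradiction. Since $W_N$ exceeds this ratio, that completes the proof. Put $\theta=5-\gamma_{N-1}$, which is positive because $\gamma_N\le N$.

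*Step 1: each missing link of the hub lowers $\gamma_N$.* The network is not a star, so $\gamma_{N-1}\ge2$. Hence $\gamma_N>2N/5$ and $\Delta>N/5$.

Let $o$ be a node of degree $\Delta$ and let $S$ be its set of neighbors. Let $\bar S$ be the set of the other $j=N-1-\Delta\ge1$ nodes, and let $Y$ be the graph without $o$. All degrees in $Y$ are at most three. Otherwise there would be two disjoint four-leaf stars, forcing $\gamma_{N-1}\ge5$.

For an eigenvector $y$ of $\gamma_N$, put $\mu=\max_{i\ne o}|y_i|$. The eigenvalue equation gives $(\gamma_N-4)\mu\le|y_o|+3\mu$. We may therefore take $y_o=1$, and then $\mu=O(1/N)$. The equation at $o$, together with $\sum_iy_i=0$, gives

$$\gamma_N=\Delta+1+\sum_{i\in\bar S}y_i\le N-\tfrac45j.$$

Since $\gamma_{N-1}<5\gamma_N/N$, it follows that

$$\theta>4j/N. \tag{13}$$

*Step 2: $j=o(N)$.* By (F4), each shape of component of $Y$, together with its links to $o$, occurs at most twice. So $Y$ has $o(N)$ components.

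Take a spanning forest of $Y$, and repeatedly cut off a minimal rooted subtree with at least $\sqrt N$ nodes. Because the degrees are bounded, this produces $o(N)$ trees, each with $O(\sqrt N)$ nodes.

Keep only these trees and the links to $o$, and delete the row and column of $o$ from the resulting Laplacian. The remaining matrix has one block per tree. By (F1) and interlacing, at most one block has an eigenvalue above $\gamma_{N-1}$. For every other tree $K$, a proper coloring by $\pm1$ used as a test vector gives

$$\gamma_{N-1}|K|\ge4(|K|-1)+|K\cap S|,$$

or $\theta|K|\le4+|K\cap\bar S|$. Summing over these trees gives $\theta N\le j+o(N)$. With Eq. (13), this implies $j=o(N)$.

*Step 3: $S$ contains a long chain.* The node $o$ is a full hub of the subgraph on $S\cup\{o\}$. By (F1) and (F2), the graph induced on $S$ has largest eigenvalue at most $\gamma_{N-1}-1<4$. Its components are therefore chains or rings.

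At most $3j$ of these components have a link to $\bar S$. At most two have none. Indeed, any zero-sum vector that is constant on each component without such a link, and zero elsewhere, is an eigenvector with eigenvalue $1$.

Some component thus contains a chain with $t\ge\Delta/(5j)>N/(25j)$ nodes. Hence $\gamma_{N-1}\ge3+2\cos(\pi/t)$, and

$$\theta\le\frac{\pi^2}{t^2}\le625\pi^2\frac{j^2}{N^2}=o(j/N).$$

This contradicts Eq. (13). ∎
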